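\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\HH}{\mathbb H^{n+1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\title{Flowers and the Brunn--Minkowski Inequality in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Li and Xu defined a $p$-addition of horospherically convex bodies in $\HH$, and conjectured that it satisfies a sharp Brunn--Minkowski inequality for every $\frac12\le p\le2$. We prove their inequality for the volume, in the whole range of $p$, in every hyperbolic space of odd dimension at least three, and also in $\mathbb H^4$.

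To each body we associate a flower, which is a union of Euclidean balls. The flowers of very large bodies are perturbations of the flowers of Milman, Milman and Rotem, and in this regime we prove the inequality up to a small error, by an induction over the quermassintegrals. A maximum principle on the class of all bodies then removes the error and reaches every scale.
\end{abstract}

\section{Introduction}

This paper is about a Brunn--Minkowski inequality in hyperbolic space, with equality for concentric balls. Before giving definitions we explain where our terminology comes from.

Milman, Milman and Rotem \cite{MMR} replace a point of Euclidean space by a ball passing through the origin, and a convex body by the union of these balls, which they call its \emph{flower}. The body is recovered from the flower as its \emph{core}. They observe that every ball containing the origin is a flower, and deduce that flowers are closed under Minkowski addition. In this way one can add bodies by adding their flowers.

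The same recipe makes sense in hyperbolic space, which has no linear structure of its own. A point is now replaced by a ball whose radius $R$ and center $z$ satisfy $R^2-|z|^2=1$. After rescaling this reads $R^2-|z|^2=k$, and the setting of \cite{MMR} is the case $k=0$. It will be important for us to treat $k$ as a variable, which is added together with the flowers. The hardest case of our inequality sits at $k=0$.

We now fix the notation. Throughout, $n\ge2$ and $\HH=\{(x',x_0):x_0=\sqrt{1+|x'|^2}\}$.

\begin{defn}
\begin{enumerate}
\item The \emph{petal} of $x\in\HH$ is the ball $B_x=B(-x',x_0)\subseteq\mathbb R^{n+1}$. Its support function is $\varphi_x(\theta)=x_0-\langle x',\theta\rangle$.
\item The \emph{flower} of a compact set $K\subseteq\HH$ is $\bigcup_{x\in K}B_x$. Its support function is $\varphi_K=\max_{x\in K}\varphi_x$.
\item The \emph{core} of a continuous function $\varphi:S^n\to(0,\infty)$ is $C[\varphi]=\{x\in\HH:\varphi_x\le\varphi\}$. A core with non-empty interior is called an \emph{h-convex body}.
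\end{enumerate}
\end{defn}

The sets $\{x:\varphi_x(\theta)\le c\}$ are the horoballs, so this is the usual notion of horospherical convexity. The function $u=\log\varphi_K$ is the horospherical support function of \cite{ACW}. The Euclidean convex body with support function $\varphi_K$ appears already in \cite{LX}.

\begin{defn}
For h-convex bodies $K,L$, and for $p>0$, $a,b\ge0$ with $a+b\ge1$, we set
\[
a\cdot K+_pb\cdot L=C\big[(a\varphi_K^p+b\varphi_L^p)^{1/p}\big].
\]
\end{defn}

For $p=1$ this comes from the Minkowski addition of the flowers, and for $a=b=p=1$ it is the harmonic sum of Gallego, Solanes and Teufel \cite{GST}. For $\frac12\le p\le2$ it is the hyperbolic $p$-sum of Li and Xu \cite{LX}. Write $V(K)$ for the volume of $K$, and $r(K)$ for the radius of a ball with the same volume. Our main result is the following:

\begin{thm}\label{main}
Assume that $n$ is even or that $n=3$. For all h-convex bodies $K,L\subseteq\HH$, all $0<p\le2$ and all $a,b\ge0$ with $a+b\ge1$,
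\begin{equation}\label{BM}
e^{p\,r(a\cdot K+_pb\cdot L)}\ge a\,e^{p\,r(K)}+b\,e^{p\,r(L)}.
\end{equation}
\end{thm}

Inequality \eqref{BM} was conjectured in \cite{LX} for $\frac12\le p\le2$, in all dimensions, and also with the volume replaced by any of the modified quermassintegrals of \cite{ACW}. It was verified there for balls and in some other special cases. We know of no published proof for general pairs of bodies. We do not settle the entire conjecture: the plane, the odd values $n\ge5$ and the other quermassintegrals are not covered here. Remark \ref{parity} explains where the parity is used.

A different Brunn--Minkowski inequality, for horocyclic midpoints of Borel sets, was proved by Assouline and Klartag \cite{AK} in $\mathbb H^2$, and by Assouline \cite{As} in complex hyperbolic space.

We call an h-convex body \emph{smooth} if its boundary is smooth and has principal curvatures larger than $1$. Its area measure, transferred to $S^n$ by the horospherical Gauss map, is denoted by $\mu$. We write $S_r$ for the area of a sphere of radius $r$, and $\kappa=\coth r$. Differentiating \eqref{BM} along $a=1-t$, $b=t$ at $t=0$ gives a Minkowski inequality:

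\begin{cor}
For $n,p$ as above and smooth bodies $K,L$,
\[
\int\Big[\Big(\frac{\varphi_L}{\varphi_K}\Big)^p-1\Big]d\mu_K\ge S_{r(K)}\big(e^{p(r(L)-r(K))}-1\big).
\]
\end{cor}

Almost all of the work concerns $p=2$. As in \cite{Co,KM}, we study the second variation of the volume. Section \ref{s2} introduces a number $c(K)$ such that the inequality is equivalent to
\[
c(K)\le c_*(V(K)),\qquad\text{where }c_*(V)=\frac{n\kappa-2}{S_r}
\]
and $r$ is the radius of a ball of volume $V$. In Section \ref{s3} we work near $k=0$ and prove:

\begin{thm}\label{large}
For smooth bodies with $r=r(K)$ large enough, $(c(K)-c_*)S_r\le C_ne^{-4r}$. If $n\ge6$ is even then $(c(K)-c_*)S_r\le C_ne^{-5r}$.
\end{thm}

The rate $e^{-4r}$ turns out to be critical. In Section \ref{s4} we compare a nearly extremal body with its outer parallel bodies, and obtain:

\begin{thm}\label{two}
If $n$ is even or $n=3$, then $c(K)\le c_*(V(K))$ for every smooth body $K$.
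\end{thm}

Finally, in Section \ref{s5} we pass from $p=2$ to the smaller exponents, using finite intersections of horoballs.

\section{Variations of flowers}\label{s2}

Let $\sigma$ be the round metric on $S^n$ and $D$ its connection. For a smooth function $\chi>0$ and a number $k>0$, define
\[
g=\frac{\sigma}{2\chi},\qquad
P=D^2\chi-\frac{D\chi\otimes D\chi}{2\chi}+\Big(\chi-k-\frac{|D\chi|^2}{4\chi}\Big)I .
\]
We view $P$ as an endomorphism, with eigenvalues $\lambda_1\le\dots\le\lambda_n$. The pair $(\chi,k)$ is \emph{admissible} if $P>0$. Since $P$ is concave and $1$-homogeneous in $(\chi,k)$, the admissible pairs form a convex cone. From now on $\nabla$ and $|\cdot|$ refer to $g$.

\begin{fact}[\cite{ACW}, see also \cite{EGM}]
The admissible pairs are exactly those for which $\sqrt{\chi/k}=\varphi_K$ for a smooth body $K$. For $k=\frac12$ the principal curvatures of $K$ are $1+1/\lambda_a$, and $\mu=\det P\,d\mathrm{vol}_g$. Adding $t>0$ to $u$ gives the outer parallel body at distance $t$.
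\end{fact}

Note that $P+k$ is the Schouten tensor of $g$. Hence $P$ is a Codazzi tensor, and the sectional curvatures of $g$ are $K_{ab}=\lambda_a+\lambda_b+2k$. Also, $y=(2\chi)^{-1/2}$ satisfies
\begin{equation}\label{y}
\nabla^2y+y(P+k)=\frac{1+|\nabla y|^2}{2y}\,I .
\end{equation}

Let $p_i$ be the $i$-th elementary symmetric function of $P$, normalized by $p_i(I)=1$. Its derivative $p_i^{ab}$ is positive definite and divergence free. Let $dv$ be $\chi^{-n/2}$ times the uniform probability measure on $S^n$, and put
\[
\mu_i=p_i\,dv,\qquad B_i=\int\mu_i,\qquad \nu_i=2i-n .
\]

By the \emph{variation} $(f,\dot k)$ we mean the line $s\mapsto(\chi(1+2sf),k+s\dot k)$. Derivatives at $s=0$ are denoted by $\delta$ or by primes. Direct computation gives
\begin{gather}
\delta P=\nabla^2f+2f(P+k)-\dot k,\qquad \delta^2P=-2\nabla f\otimes\nabla f-|\nabla f|^2I,\label{dP}\\
\delta\mu_i=p_i^{ab}f_{ab}\,dv+\nu_if\mu_i+i(2kf-\dot k)\mu_{i-1}.\label{dmu}
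\end{gather}
The operator in \eqref{dmu} is symmetric in $f$. So for $k<1$ there is a function $F_i(\chi,k)$ with $F_i(1,k)=0$, whose derivative along $(f,0)$ is $A_i=\int f\mu_i$. It is increasing in $\chi$. Comparing derivatives in $\chi$, we get $\partial_kF_i=-iF_{i-1}$ and
\begin{equation}\label{B}
B_i=\nu_iF_i+2ikF_{i-1}+(1-k)^i .
\end{equation}
Writing $\DD_i=\int p_i^{ab}f_af_b\,dv$, we have
\begin{align}
F_i'&=A_i-i\dot kF_{i-1},\qquad F_i''=\int f\,\delta\mu_i-2\int f^2\mu_i-i\dot kF_{i-1}',\label{F1}\\
F_i''&=(\nu_i-2)\int f^2\mu_i+2ik\int f^2\mu_{i-1}-\DD_i-2i\dot kA_{i-1}+i(i-1)\dot k^2F_{i-2}.\label{F2}
\end{align}

Define the number $\varrho_i$ by $F_i(\chi,k)=F_i(\varrho_i,k)$. It extends to a $1$-homogeneous function of $(\chi,k)$, and we write $\varrho_i/k=e^{2r_i}$. Then $r_n=r$. In general $r_i$ is the radius of the ball with the same $(n-i)$-th modified quermassintegral as $K$, and it is invariant under isometries.

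\begin{fact}\label{facts}
\begin{enumerate}
\item \emph{\cite[Corollary 1.9]{ACW}} For smooth bodies, $r_{i-1}\ge r_i$.
\item \emph{\cite{BM}} If a largest ball in an h-convex body has radius $\rho$, then the concentric ball of radius $\rho+\log2$ contains the body.
\item \emph{\cite[Lemma 1.1]{Zh}} Every h-convex body is a Hausdorff limit of smooth bodies contained in it.
\end{enumerate}
\end{fact}

When we discuss the volume we take $k=\frac12$ and $\dot k=0$. We write $S=\int d\mu$, $A(f)=\delta V=\int f\,d\mu$ and $Q(f)=\delta^2V$. Along the path $\varphi^p(1+psf)$ the second derivative of $V$ is $Q_p(f)=Q(f)+(2-p)\int f^2d\mu$. So $e^{pr}$ has a non-positive second derivative along this path exactly when
\begin{equation}\label{local}
Q_p(f)\le\frac{n\kappa-p}{S_r}A(f)^2 .
\end{equation}
We set $c(K)=\sup\{Q(f):A(f)=1\}$.

One more observation will be used repeatedly. If $u$ moves with speed $\eta$ while $f$ is kept fixed, then by the symmetry of mixed derivatives
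\begin{equation}\label{mixed}
\partial_tV=\int\eta\,\mu,\qquad\partial_tA(f)=\int\eta\,\delta\mu,\qquad\partial_tQ(f)=\int\eta\,\delta^2\mu .
\end{equation}
The same holds for $Q_p$ and for $F_i$. Let us first deduce a bound which is not sharp.

\begin{prop}\label{crude}
For every smooth body, $Q(f)\le A(f)^2/V-\frac32\int f^2d\mu$.
\end{prop}

\begin{proof}
We show that the form $Q_{1/2}-A^2/V$ is negative definite. For a small ball this follows from \eqref{F2} by expanding in spherical harmonics. Join a small ball in the interior of $K$ to $K$ by a segment in $\chi$. The speed $\eta$ of this path is positive.

Suppose that at some first moment the form has a null vector $f\ne0$. Then $\delta\mu=(d+\frac f2)\mu$ with $d=A/V$, so $W=P^{-1}\delta P$ has trace $d+(n+\frac12)f$. Along the path $\varphi^{1/2}(1+sf/2)$, formula \eqref{dP} gives $\delta^2P\le3f\,\delta P-3f^2P$. Hence
\[
\delta^2\log\mu\le3f\Big(d+\frac f2\Big)-\frac{(\tr W)^2}n+\frac n2f^2 .
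\]
By \eqref{mixed}, the derivative of the form at $f$ is
\[
\int\eta\,(\delta^2\mu-2d\,\delta\mu+d^2\mu)\le-\frac1n\int\eta\Big(d^2-(n-1)df+\frac{(2n-1)(n-1)}4f^2\Big)\mu<0 .
\]
This is impossible at a first moment.
\end{proof}

In particular $c(K)\le1/V$, and $-Q$ is coercive on $\{A=0\}$. So $c(K)$ depends smoothly on $K$, and is attained at a unique smooth $f$, which satisfies $\delta\mu=(c+2f)\mu$.

We will also need two contracting flows. The estimates are the standard ones of Tso \cite{Tso} and Andrews \cite{An}; compare \cite{ACW}.

\begin{lem}\label{flow}
Let $\eta$ be either \emph{(a)} $p_{m-1}/p_m$, or \emph{(b)} $\int_0^T\omega(\tau)\det(I+\tau P^{-1})\,d\tau$ with $\omega>0$. Starting from a smooth body, the flow $\partial_tu=-\eta$ has a solution consisting of smooth bodies, which exists until the inradius tends to $0$.
\end{lem}

\begin{proof}
In both cases $\eta$ is convex and decreasing in $P$. Put $\eta^{ab}=-\partial\eta/\partial P_{ab}$, $\LL=\eta^{ab}\nabla_a\nabla_b$, $N=\tr\eta^{ab}$ and $E=\eta^{ab}P_{ab}\le n\eta$. Then
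\begin{align*}
(\partial_t-\LL)\eta&=(N+2E)\eta,\\
(\partial_t-\LL)P_{ii}&=-\eta''(\nabla_iP,\nabla_iP)+\sum_a\eta^{aa}K_{ia}(\lambda_a-\lambda_i)-\eta(1+2\lambda_i).
\end{align*}
Hence $\max\lambda_n$ decreases, and $\eta$ is bounded from below.

Assume that the inradius stays bounded from below. With a suitable origin, $w=y_0-y$ is then bounded from below by a positive number, for some constant $y_0<1$. By \eqref{y}, at a spatial maximum of $\eta/w$,
\[
\partial_t\log(\eta/w)\le2E+\frac{y(E+\eta)-(1-y_0)N}w .
\]
In both cases $N/\eta\to\infty$ as $\eta\to\infty$. Therefore $\eta$ is bounded from above.

In case (b) this bounds $\det P$, and hence $\lambda_1$, from below. In case (a) we have $E=\eta$, and $\eta$ is concave as a function of $P^{-1}$. The latter means that $\eta''(Y,Y)\le2\sum_{a,b}\eta^{aa}Y_{ab}^2/\lambda_b$. Together with the Codazzi equations, it gives $(\partial_t-\LL)(P^{-1})_{11}\le(N+2E)/\lambda_1$. So $\max1/(\lambda_1\eta)$ does not increase, and again $\lambda_1$ is bounded from below.

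The equation is thus uniformly parabolic and concave, and the solution extends by the Evans--Krylov and Schauder estimates.
\end{proof}

\section{Large bodies and a proof of Theorem \ref{large}}\label{s3}

In this section we scale $(\chi,k)$ so that one of the radii $\varrho_i$ equals $1$. Then $k=e^{-2r_i}$ is small. Constants depend only on $n$.

Put the origin at the center of a largest inscribed ball. By Fact \ref{facts} we have $\frac14\le\chi\le4$. Since $\sqrt\chi$ is the support function of a flower, $|\nabla\chi|\le C$. All the $F_i$ are bounded by monotonicity. Formula \eqref{B} shows that $B_i\le C$. Applied with $\varrho_i=1$, where $F_{i-1}\ge0$, it also shows that $B_i\ge1/C$.

\begin{lem}\label{gap}
For $2\le i\le n$ and $k$ small enough, every variation satisfies
\[
\int f^2(\mu_i+\mu_{i-1})\le C(\DD_i+A_i^2),\qquad F_i''\le C(\dot k^2+A_i^2)-\DD_i/C .
\]
\end{lem}

\begin{proof}
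We begin with an argument of Lichnerowicz type. Let $p_i^{ab}h_{ab}=-\Lambda p_ih$ with $\Lambda>0$, and let $\sigma_i=\binom nip_i$. Integrating by parts and using $K_{ab}\ge\lambda_b$,
\[
\int\sigma_i''(\nabla^2h,\nabla^2h)\,dv=\int\sum_{a\ne b}\sigma_{i-2}(\lambda|ab)K_{ab}h_a^2\,dv\ge(i-1)\Lambda\int\sigma_ih^2dv .
\]
Here $\lambda|ab$ means that $\lambda_a$ and $\lambda_b$ are omitted. By the concavity of $\sigma_i^{1/i}$, the left hand side is at most $(1-\frac1i)\Lambda^2\int\sigma_ih^2dv$. Hence $\Lambda\ge i$, so
\begin{equation}\label{poinc}
\int f^2\mu_i\le\frac{\DD_i}i+\frac{A_i^2}{B_i}.
\end{equation}

Next we contract \eqref{y} with $f^2p_i^{ab}$ and integrate by parts. This gives
\[
\int f^2\mu_{i-1}\le C\Big(\DD_i\int f^2\mu_{i-1}\Big)^{1/2}+C\int f^2\mu_i+Ck\int f^2\mu_{i-1},
\]
and the first claim follows. For the second, insert the first claim and \eqref{poinc} into \eqref{F2}, and use $\nu_i-2\le i-2$ and $A_{i-1}^2\le B_{i-1}\int f^2\mu_{i-1}$.
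\end{proof}

\begin{defn}
For a large smooth body, normalized by $\varrho_m=1$, put
\[
\VV_m=\sup\{F_m'':\ F_m'=0,\ \dot k=1\}.
\]
\end{defn}

By Lemma \ref{gap} the supremum is attained at a unique $f$, and $\VV_m\le C$. When $F_m'=0$ we have $\varrho_m'=0$ and $F_m''=\frac12(1-k)^m\varrho_m''$. Since $\varrho_m$ is $1$-homogeneous, subtracting a multiple of $(\chi,k)$ from a direction does not change $\varrho_m''$. So every variation satisfies
\begin{equation}\label{hom}
\varrho_m\varrho_m''\le C\,\VV_m^+\,\big(\dot k-k\varrho_m'/\varrho_m\big)^2 .
\end{equation}
Take $m=n$ and $\dot k=0$. In the notation for the volume, $A=S_r\varrho_n'/2\varrho_n$ and $Q-c_*A^2=S_r\varrho_n''/2\varrho_n$. Therefore
\[
(c(K)-c_*)S_r\le C\,\VV_n^+e^{-4r}.
\]
This proves the first half of Theorem \ref{large}. The second half is the case $m=n$ of the following:

\begin{prop}\label{ind}
If $n$ is even and $\frac n2+3\le m\le n$, then $\VV_m\le Ce^{-r_m}$ for large bodies.
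\end{prop}

\begin{proof}
Put $j=m-1$ and $a=\nu_j$, so that $a\ge4$. We use induction on $m$. The hypothesis on $\VV_j$ will only be needed when $a>4$. We follow $\VV=\VV_m$ along flow (a), whose speed is $\eta=p_j/p_m$, and consider a moment at which $\VV\ge0$. Thus $\VV$ is bounded.

The maximizer $f$ satisfies $\delta\mu_m=(d+2f)\mu_m$ for some number $d$, and $A_m=mF_j$. Integrate this equation and compare with the derivative of \eqref{B}. Together with \eqref{F1} we get
\[
dB_m=2mkF_j'-m(1-k)^j,\qquad\VV=m(dF_j-F_j').
\]
Hence $d=-m+O(k)$, and $F_j'$ and $A_j$ are bounded. Put $z=1+aF_j$. Then $z=B_j+O(k)$, and $z\ge1$ by Fact \ref{facts}.

The quantity that we have to estimate is
\[
J=\int\eta\,(2d\,\delta\mu_m-\delta^2\mu_m).
\]
Differentiating $\mu_j=\eta\mu_m$ twice gives
\[
J=2d\,\delta B_j-\delta^2B_j+4\int f\,\delta\eta\,\mu_m+\int\delta^2\eta\,\mu_m .
\]
By \eqref{F1} we have $\int f\,\delta\eta\,\mu_m=F_j''+jF_{j-1}'-dA_j$. By \eqref{B} we have
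\[
\delta^2B_j=aF_j''+2jkF_{j-1}''+4jF_{j-1}'+j(j-1)(1-k)^{j-2}.
\]
Therefore
\begin{equation}\label{J}
J=2d\tilde X-(a-4)F_j''-2jkF_{j-1}''-j(j-1)(1-k)^{j-2}+\int\delta^2\eta\,\mu_m,
\end{equation}
where
\[
\tilde X=\delta B_j-2A_j=(a-2)F_j'+2jkF_{j-1}'-j(1-k)^{j-1}.
\]

The function $1/\eta$ is concave and $1$-homogeneous in $P$, and its derivative has trace at least $1$. So \eqref{dP} gives $\delta^2\eta\ge2(\delta\eta)^2/\eta+\eta^2|\nabla f|^2$. Now $\int\delta\eta\,\mu_m=\tilde X-dB_j$, and $\eta^2p_m\ge p_{j-1}$ by Newton's inequality. Hence
\[
\int\delta^2\eta\,\mu_m\ge\frac{2(\tilde X-dB_j)^2}{B_j}+\frac{\DD_j}j .
\]
Lemma \ref{gap}, applied to $j$ and to $j-1$, bounds both $(F_{j-1}')^2$ and $F_{j-1}''$ from above by $C(1+\DD_j)$. These terms enter \eqref{J} with a factor $k$, so $\DD_j/j$ absorbs them up to an error $O(k)$. We obtain
\[
J\ge-2mX+\frac{2(X+mz)^2}z-(a-4)F_j''-j(j-1)-Ck,
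\]
where
\[
X=-j-\frac{m(a-2)}a(z-1)-\frac{a-2}m\VV=(a-2)F_j'-j+O(k).
\]

If $a=4$ the term $F_j''$ is absent. If $a>4$, then by \eqref{hom} and the induction hypothesis $F_j''$ is at most $C\sqrt k$ plus its value for the constant function $\varrho_j$, varied with speed $\varrho_j'=2h\varrho_j$. Up to errors $O(k)$ we have $z=\varrho_j^{a/2}$ and $X=z((a-2)h-j/\varrho_j)$. So in both cases \eqref{F2} gives, up to an error $C\sqrt k$,
\begin{align*}
(a-4)F_j''+j(j-1)&\le z\Big((a-4)(a-2)h^2-\frac{2j(a-4)h}{\varrho_j}+\frac{j(j-1)}{\varrho_j^2}\Big)\\
&=\frac{a-4}{a-2}\cdot\frac{X^2}z+\frac{j(n+2)}{a-2}z^{1-4/a}.
\end{align*}
We substitute this and complete the square, using $2m-a=n+2$:
\[
J-m(m+1)z\ge\frac a{(a-2)z}\Big(\frac{n+2}a+\frac{a-2}m\VV\Big)^2+\frac{m(n+2)}az-\frac{j(n+2)}{a-2}z^{1-4/a}-C\sqrt k .
\]
Since $\VV\ge0$, we may drop it from the square. The numbers $\frac{m(a-2)}{aj}$ and $\frac{n+2}{aj}$ sum to $1$. As $z\ge1$ and $n+2\le2j$, the arithmetic--geometric mean inequality gives
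\[
\frac{m(a-2)}{aj}z+\frac{n+2}{aj}z^{-1}\ge z^{1-\frac{2(n+2)}{aj}}\ge z^{1-4/a}.
\]
We conclude that $J\ge m(m+1)z-C\sqrt k$.

Now run the flow backwards, so that $\partial_tu=\eta$, keeping $k$ fixed. Without renormalizing, the supremum in the definition of $\VV$ is taken for $F_m(\chi,k)-F_m(\varrho_m,k)$, with $\varrho_m$ frozen during the variation. By homogeneity it equals $\varrho_m^{a/2-1}\VV$. At $\varrho_m=1$ we have $\frac12(1-k)^m\partial_t\varrho_m=B_j$. By \eqref{mixed} and the envelope theorem,
\[
\partial_t\big(\varrho_m^{a/2-1}\VV\big)=-J-\Big(\frac{m(m-1)}{(1-k)^2}+\frac{2dm}{1-k}\Big)B_j=-J+m(m+1)z+O(k)\le C\sqrt k .
\]
Since $a\ge4$, it follows that $d\VV/dr_m\le-2\VV+Ce^{-r_m}$ whenever $\VV\ge0$. By Lemma \ref{flow}, every large body contracts to one with a fixed value of $r_m$, and there $\VV\le C$. Integrating from that body finishes the proof.
\end{proof}

\begin{rem}\label{parity}
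The induction can start because the coefficient $a-4$ in \eqref{J} vanishes. Behind this is the conformal invariance of $\int\sigma_{n/2}$ of the Schouten tensor \cite{Vi}, which is a multiple of $B_{n/2}$ at $k=0$. For odd $n$ one arrives at $a=3$ instead. This calls for a lower bound on $F_j''$, which we do not have.
\end{rem}

\section{Parallel bodies and a proof of Theorem \ref{two}}\label{s4}

We return to $k=\frac12$. The idea is that a body which maximizes $c(K)-C(V(K))$, for a suitable function $C$, must be unstable with respect to outer parallel bodies. This resembles Wente's proof \cite{We} that stable soap bubbles are round. Since we do not know that a maximizer exists, we use parallel bodies at a small but fixed distance.

For a function $C(V)$ and numbers $\alpha,S$, define
\[
\EE=S\big[C''+4C'(C+\alpha)+2C(C+\alpha)^2\big]+4(C'+C^2)+8C\alpha-2(n-2)\alpha^2 .
\]
We write $\ell=1-2\tau$ and $\omega=\ell^{1-n/2}$.

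\begin{lem}\label{touch}
Let $C$ be smooth near a compact interval $\mathcal J\subseteq(0,\infty)$, and assume that $c(L)\le C(V(L))$ for all smooth $L$ with volume near $\mathcal J$. Let $K$ be smooth, with $V(K)\in\mathcal J$ and $c(K)=C(V(K))-\varepsilon$, where $0\le\varepsilon\le1$. Assume that for a short time $c-C(V)$ does not exceed its initial value along flow \emph{(b)} started from $K$. Then for small $T$,
\[
\EE\ge-M\big(T+\varepsilon/T^2\big).
\]
Here $\EE$ is evaluated at the volume and area of $K$. The constant $M$, and the bound on $T$, depend only on $n$, $C$, $\mathcal J$ and a bound on $|\alpha|$.
\end{lem}

\begin{proof}
Write $c=c(K)$ and let $f$ be the maximizer, so $A(f)=1$ and $\delta\mu=(c+2f)\mu$. Let $K^\tau$ be the outer parallel body at distance $-\frac12\log\ell$. Its area measure is $\ell^{-n/2}\jmath\mu$, where $\jmath=\det(I+\tau P^{-1})$. Put
\[
S(\tau)=\int\jmath\mu,\qquad A(\tau)=\int f\jmath\mu,\qquad Z(\tau)=\int\delta\jmath\,\mu,\qquad q(\tau)=\ell^{n/2}Q_{K^\tau}(f).
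\]
Primes on these functions denote derivatives in $\tau$. The polynomial $S(\tau)$ has bounded coefficients, because $K$ has bounded diameter. By \eqref{F1} we have $q=cA+\int f\,\delta\jmath\,\mu$. Applying \eqref{mixed} with speed $1$ at $K^\tau$ gives
\begin{align}
\ell A'+(n-2)A&=Z+cS,\label{Aeq}\\
\ell q'+(n-4)q&=\int\jmath\,\delta^2\mu-4cA+2cZ+\int\delta^2\jmath\,\mu .\label{qeq}
\end{align}

To bound $\delta^2\jmath$, let $\partial$ denote the variation in which, in addition, $\tau$ moves linearly with speed $\alpha\tau$. Put $W=P^{-1/2}\delta P\,P^{-1/2}-\alpha$ and $x=P(P+\tau)^{-1}$. Then $\partial\log\jmath=-\tr((1-x)W)$, and since $\delta^2P\le0$,
\[
\partial^2\log\jmath\ge2\alpha\tr((1-x)W)+\tr W^2-\tr(xWxW)\ge-2\alpha\,\partial\log\jmath .
\]
Write $\zeta=\int\partial\jmath\,\mu=Z+\alpha\tau S'$. Expanding $\partial^2\jmath$ and using the Cauchy--Schwarz inequality, we get
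\[
\int\delta^2\jmath\,\mu\ge-2\alpha(\tau\zeta)'+2\alpha^2\tau S'+\alpha^2\tau^2S''+\zeta^2/S .
\]

Along the flow, $Q(f)-(C(V)-\varepsilon)A(f)^2$ starts at $0$ and stays non-positive for a short time. So \eqref{mixed} yields
\[
\int_0^T\omega\int\jmath\,\delta^2\mu\;d\tau\ge\int_0^T\omega\big[(2c^2+C')S+4cA\big]d\tau .
\]
We now multiply \eqref{qeq} by $\omega$ and integrate:
\begin{equation}\label{lower}
\ell\omega q\big|_{\tau=T}-c\ge\int_0^T\omega\Big[(2c^2+C')S+2\alpha(\alpha-c)\tau S'+\alpha^2\tau^2S''+2c\zeta-2\alpha(\tau\zeta)'+\frac{\zeta^2}S\Big]d\tau .
\end{equation}

For an upper bound, test the hypothesis on $K^T$ with the function $f+\beta$, where $\beta=\alpha T/\ell(T)$. At $\tau=T$ this gives
\begin{equation}\label{upper}
\ell\omega q\le C(V(K^T))\,\mathcal A^2-\ell\omega\big[2\beta(Z+cS)+\beta^2((n-2)S+\ell S')\big].
\end{equation}
Here, by \eqref{Aeq},
\[
\mathcal A=\omega(A+\beta S)\big|_{\tau=T}=1+\int_0^T\ell^{-n/2}\Big[\Big(c+\alpha+\frac{n\alpha\tau}\ell\Big)S+\zeta\Big]d\tau .
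\]

Compare \eqref{lower} with \eqref{upper}, after integrating $\omega(\tau\zeta)'$ by parts. The terms containing $\zeta(T)$ cancel, and so do the terms $2c\int\zeta$. The other terms containing $\zeta$ are $O\big((T+\varepsilon)\int|\zeta|+(\int|\zeta|)^2\big)$. They are absorbed by $\int\omega\zeta^2/S$, up to an error $O(T^3+\varepsilon)$.

We may therefore set $\zeta=0$ and expand in $T$. With $S=S(0)$ and $U=S'(0)$, and up to $O(T^3+\varepsilon)$,
\begin{align*}
C(V(K^T))&=c+TC'S+\tfrac{T^2}2\big[C'((n+2)S+U)+C''S^2\big],\\
\mathcal A&=1+T(c+\alpha)S+\tfrac{T^2}2\big[(c+\alpha)U+n(c+2\alpha)S\big].
\end{align*}
The term subtracted in \eqref{upper} is
\[
2T\alpha cS+\tfrac{T^2}2\big[(4\alpha c+2\alpha^2)(n-2)S+(4\alpha c-2\alpha^2)U\big],
\]
and the right hand side of \eqref{lower} is
\[
T(2c^2+C')S+\tfrac{T^2}2\big[(2c^2+C')((n-2)S+U)+2\alpha(\alpha-c)U\big].
\]
The terms of order $T$ cancel, and so do all the terms containing $U$. What remains is $\frac{T^2}2S\EE\ge-O(T^3+\varepsilon)$.
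\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We begin by constructing functions $C$ for which $\EE<0$. Let
\[
w(r)=e^{-7r/2}\ \ (n=2,3),\qquad w(r)=(1+r)^{1/2}e^{-4r}\ \ (n=4),\qquad w(r)=e^{-9r/2}\ \ (n\ge6).
\]
Fix $V_0\ge0$ and $\gamma\in(0,1]$. For $V>V_0$, let $r$ now denote the radius of a ball of volume $V-V_0$, and put
\[
C_{V_0}(V)=\frac{n\kappa-2+\gamma w(r)}{S_r},\qquad\alpha=\frac{\kappa+1}{S_r},\qquad s=\frac S{S_r}.
\]
For $V\le V_0$ put $C_{V_0}(V)=\infty$. This function decreases in $V$ and increases in $V_0$. By Theorem \ref{large} there is $V^1=V^1(\gamma)$ such that $c(K)\le C_0(V(K))$ whenever $V(K)\ge V^1$.

We use $d/dV=S_r^{-1}d/dr$, $dS_r/dr=n\kappa S_r$ and $d\kappa/dr=1-\kappa^2$. A direct computation gives
\begin{equation}\label{E}
S_r^2\,\EE=-2(n+2)(\kappa-1)^2(s-1)+\gamma R .
\end{equation}
Here $R=O(s)$ when $r$ stays in a compact subset of $(0,\infty)$. For large $r$, writing $\mathsf d=d/dr$,
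\[
R=(\mathsf d+4)(\mathsf d+n)w+(s-1)\,\mathsf d(\mathsf d+n)w+O(se^{-2r}w).
\]
By our choice of $w$, for large $r$ we have $(\mathsf d+4)(\mathsf d+n)w\le-w/(5r^2)$. If $n\ge4$ then also $\mathsf d(\mathsf d+n)w\le-w/r$. The isoperimetric inequality gives $s\ge1$. So for $n\ge4$ we get $\EE<0$ as soon as $r\ge r_0(n)$.

For $n=2,3$ the same conclusion holds as long as $V_0$ stays bounded independently of $\gamma$. Indeed, \eqref{B} shows that $s\to1$ uniformly as $r\to\infty$. In these two dimensions it is enough to consider such $V_0$. To see this, note that $|c_*'|$ is decreasing and is at least a constant multiple of $e^{-4r}/S_r$ for large $r$. Hence Theorem \ref{large} gives $c(K)\le c_*(V(K)-V^2)$ whenever $V(K)>V^2$, for a large constant $V^2$.

Fix $\delta>0$. If $V_0\ge\delta$ and $C_{V_0}(V)\le1/\delta+1$, then $r$ is bounded from below in terms of $\delta$. If in addition $r\le r_0$, the isoperimetric inequality gives $s\ge s_0(\delta)>1$. So by \eqref{E}, for $\gamma$ small enough in terms of $\delta$,
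\begin{equation}\label{neg}
\EE<0\qquad\text{whenever }V_0\ge\delta\text{ and }C_{V_0}(V)\le1/\delta+1,
\end{equation}
with the additional restriction $V_0\le V^2$ when $n\le3$.

Let $V_*$ be the smallest $V_0\ge\delta$ such that $c(K)\le C_{V_0}(V(K))$ for all smooth $K$. It is finite by the above. Assume that $V_*>\delta$, and write $C=C_{V_*}$. There are bodies $K_i$ which violate the inequality for values of $V_0$ increasing to $V_*$. By Proposition \ref{crude} we have $c(K_i)\le1/\delta$. So for large $i$ their volumes lie in the compact interval
\[
\mathcal J=\{V\le V^1:\ C(V)\le1/\delta+1\},
\]
and $c(K_i)-C(V(K_i))\to0$.

Fix a small $T$, and run flow (b) from $K_i$ until the volume reaches the left endpoint of $\mathcal J$. At that moment $c-C(V)\le-1$. Hence the maximum of $c-C(V)$ along the flow is attained earlier, at a body which satisfies the assumptions of Lemma \ref{touch} with $\varepsilon=\varepsilon_i\to0$. The volumes and areas of these bodies stay in a compact set, on which $\EE$ is negative by \eqref{neg}. Letting $i\to\infty$ and then $T\to0$, we contradict Lemma \ref{touch}.

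Thus $V_*=\delta$. Letting $\gamma\to0$ and then $\delta\to0$ completes the proof.
\end{proof}

Since the admissible pairs form a convex cone, Theorem \ref{two} and \eqref{local} give \eqref{BM} for smooth bodies when $p=2$ and $a+b=1$. By Fact \ref{facts}(3) and monotonicity, the same holds for all h-convex bodies.

\section{Intersections of horoballs and a proof of Theorem \ref{main}}\label{s5}

Inequality \eqref{local} is affine in $p$, so it remains to prove it for $p=0$. For this exponent smooth bodies are not convenient, and we use finite intersections instead.

Fix distinct points $\theta_1,\dots,\theta_N\in S^n$, where $N\ge2$, and put
\[
K(u)=\{x:\varphi_x(\theta_i)\le e^{u_i}\text{ for all }i\},\qquad u\in\mathbb R^N.
\]
Let $\mathcal U$ be the set of all $u$ for which $K(u)$ has non-empty interior. Busemann functions are convex, so $\mathcal U$ is convex. It is also closed upwards, so it is convex in the coordinates $e^{pu_i}$ as well. We regard $f\in\mathbb R^N$ as a variation of $u$. Then $A(f)=\sum S_if_i$, where $S_i$ is the area of the $i$-th facet, and $Q_p(f)=Q_0(f)-p\sum S_if_i^2$, where $Q_0$ is the Hessian of $V$.

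The body associated with a convex combination of the vectors $(e^{2u_i})_i$ contains the corresponding $2$-sum. So \eqref{local} holds for $K(u)$ when $p=2$.

\begin{prop}\label{zero}
If $n$ is even or $n=3$, then \eqref{local} holds for $K(u)$, $u\in\mathcal U$, with $p=0$.
\end{prop}

\begin{proof}
Send $\theta_i$ to infinity in the upper half-space model. The $i$-th facet is then an intersection of Euclidean balls with fixed centers, lying in a horizontal plane at height proportional to $e^{-u_i}$. The $j$-th ball has intrinsic radius $\rho_{ij}=\rho_{ji}$, where $1+\rho_{ij}^2$ is a constant multiple of $e^{u_i+u_j}$.

Let $R_{ij}$ be the $(n-1)$-volume of the corresponding ridge. It is continuous in $u$ because $n\ge2$, so $V$ is $C^2$ on $\mathcal U$. Write $s_{ij}=\frac12(f_i+f_j)$ and $d_{ij}=\frac12(f_i-f_j)$. Summing over ordered pairs,
\begin{equation}\label{Q0}
Q_0(f)=n\sum S_if_i^2+M(f)-\sum R_{ij}\rho_{ij}d_{ij}^2,\qquad M(f)=\sum R_{ij}\frac{s_{ij}^2}{\rho_{ij}} .
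\end{equation}

We follow the family $K(u+t)$, obtained by adding $t$ to every coordinate, from the moment $t_*$ at which it is a single point. In Euclidean coordinates all the radii increase with $t$, so facets never disappear. By continuity we may assume that $u$ is generic, in the following sense:
\begin{itemize}
\item The horospheres meet transversally, except at finitely many times.
\item After $t_*$ new facets appear one at a time. (The time at which the $i$-th facet appears increases strictly with $u_i$, while those of the other facets do not increase.)
\item If two horoballs are tangent at time $t_*$, then no third horosphere passes through the point of tangency.
\end{itemize}
Let $C=n\kappa/S_r$, and let $\vartheta(t)$ be the largest eigenvalue of $Q_0-CA^2$ with respect to $\sum S_if_i^2$. The case $p=2$ gives $\vartheta\le2$. We have to show that $\vartheta\le0$.

Consider first a non-exceptional time. By the Euclidean Brunn--Minkowski inequality, the $n$-th root of the Euclidean volume of a facet is concave in the Euclidean radii $e^{-u_i}\rho_{ij}$. In intrinsic units, the second derivatives of these radii for $(i,j)$ and $(j,i)$ have average at most $\rho_{ij}d_{ij}^2-2s_{ij}^2/\rho_{ij}$. Write $\delta S_i=S_ig_i$, so that $Q_0(f)=\sum S_if_ig_i$. Using \eqref{Q0} we get
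\[
\partial_tQ_0(f)=\sum_i\delta^2S_i\le\Big(1-\frac1n\Big)\sum S_ig_i^2+Q_0(f)-M(f).
\]

Assume that $\vartheta>0$, and let $f$ be a normalized eigenvector. Then $g_i=CA+\vartheta f_i$ and $\partial_tA=Q_0(f,1)=(CS+\vartheta)A$. Hence $M(f,1)=(CS+\vartheta-n)A$, while $M(1)\le(CS+\vartheta-n)S$. By the Cauchy--Schwarz inequality, $M(f)\ge(CS+\vartheta-n)A^2/S$. Since $dC/dV=-(1+\frac1n)C^2+n/S_r^2$, we obtain
\[
\partial_t\vartheta\le nSA^2\Big(\frac1{S^2}-\frac1{S_r^2}\Big)+\vartheta^2+\vartheta-\vartheta\sum f_i^2\,\partial_tS_i .
\]
The isoperimetric inequality and $\vartheta\le2$ now give
\begin{equation}\label{theta}
\partial_t\vartheta\le\vartheta\Big(3-\min_i\frac{\partial_tS_i}{S_i}\Big).
\end{equation}

Next we check that $\vartheta^+$ does not jump upwards when a new facet $i$ appears at a point $x$ at a time $t_0>t_*$. Its perimeter $\Pi=\sum_jR_{ij}$ tends to $0$ as $t\downarrow t_0$. Moreover $S_i=o(\Pi)$, and the $i$-th row of $Q_0$ is $O(\Pi)$.

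Let $\mathbf n_j$ be the outer normals at $x$, and let $\gamma_j$ be the angle between $\mathbf n_j$ and $\mathbf n_i$, so that $\rho_{ij}=\cot(\gamma_j/2)$ at time $t_0$. The divergence theorem in the facet gives
\[
\sum_j\frac{R_{ij}}{\sin\gamma_j}\mathbf n_j=\Big(\sum_jR_{ij}\cot\gamma_j\Big)\mathbf n_i+o(\Pi).
\]
Take the scalar product with a vector pointing from $x$ into the interior of $K(u+t_0)$. We find that the diagonal entry of $Q_0$, which is $-\sum_jR_{ij}\cot\gamma_j+o(\Pi)$, is at most a negative multiple of $\Pi$. So maximizing over $f_i$ changes the form on the old facets by only $O(\Pi)$, as needed. At the other exceptional times $\vartheta$ is continuous.

Finally, let $t\downarrow t_*$. We have $\partial_tS_i\ge\sum_jR_{ij}/\rho_{ij}$. If no two horoballs are tangent at time $t_*$, then all the $\rho_{ij}$ are bounded from above and from below. Each facet then has inradius $O(t-t_*)$, since it has empty interior at time $t_*$. If two horoballs are tangent, there are only two facets, and they are balls with $\rho_{ij}^2=O(t-t_*)$. In both cases $\partial_tS_i/S_i$ is at least a positive multiple of $1/(t-t_*)$. As $\vartheta\le2$, integrating \eqref{theta} from a time close to $t_*$ forces $\vartheta^+\equiv0$.
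\end{proof}

Now we can complete the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Inequality \eqref{local} holds for $K(u)$ with $p=0$ and with $p=2$, and hence with every $p\in[0,2]$. So $e^{p\,r(K(u))}$ is a concave function of $(e^{pu_i})_i$ on $\mathcal U$.

Assume first that $a+b=1$, and apply this to the vectors $(\log\varphi_K(\theta_i))_i$ and $(\log\varphi_L(\theta_i))_i$. The corresponding bodies contain $K$ and $L$. As the points $\theta_i$ run through a dense sequence, the bodies corresponding to the combination decrease to $a\cdot K+_pb\cdot L$. This proves \eqref{BM}.

In general write $a+b=e^{pt}$ with $t\ge0$. The body $a\cdot K+_pb\cdot L$ contains the $t$-neighborhood of $\frac a{a+b}\cdot K+_p\frac b{a+b}\cdot L$. By the isoperimetric inequality, passing to this neighborhood increases $r$ by at least $t$, and \eqref{BM} follows.
\end{proof}

\begin{thebibliography}{99}
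\bibitem{An} B. Andrews. Contraction of convex hypersurfaces in Euclidean space. \emph{Calc. Var. Partial Differential Equations} 2 (1994).
\bibitem{ACW} B. Andrews, X. Chen and Y. Wei. Volume preserving flow and Alexandrov--Fenchel type inequalities in hyperbolic space. \emph{J. Eur. Math. Soc.} 23 (2021). arXiv:1805.11776.
\bibitem{As} R. Assouline. Curvature-dimension for autonomous Lagrangians. arXiv:2409.08001.
\bibitem{AK} R. Assouline and B. Klartag. Horocyclic Brunn--Minkowski inequality. arXiv:2208.09826.
\bibitem{BM} A. Borisenko and V. Miquel. Total curvatures of convex hypersurfaces in hyperbolic space. \emph{Illinois J. Math.} 43 (1999).
\bibitem{Co} A. Colesanti. From the Brunn--Minkowski inequality to a class of Poincar\'e-type inequalities. \emph{Commun. Contemp. Math.} 10 (2008).
\bibitem{EGM} J. Espinar, J. G\'alvez and P. Mira. Hypersurfaces in $\mathbb H^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems. \emph{J. Eur. Math. Soc.} 11 (2009).
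\bibitem{GST} E. Gallego, G. Solanes and E. Teufel. Linear combinations of hypersurfaces in hyperbolic space. \emph{Monatsh. Math.} 169 (2013).
\bibitem{KM} A. Kolesnikov and E. Milman. Poincar\'e and Brunn--Minkowski inequalities on the boundary of weighted Riemannian manifolds. \emph{Amer. J. Math.} 140 (2018).
\bibitem{LX} H. Li and B. Xu. Hyperbolic $p$-sum and horospherical $p$-Brunn--Minkowski theory in hyperbolic space. arXiv:2211.06875.
\bibitem{MMR} E. Milman, V. Milman and L. Rotem. Reciprocals and flowers in convexity. arXiv:1812.08709.
\bibitem{Tso} K. Tso. Deforming a hypersurface by its Gauss--Kronecker curvature. \emph{Comm. Pure Appl. Math.} 38 (1985).
\bibitem{Vi} J. Viaclovsky. Conformal geometry, contact geometry, and the calculus of variations. \emph{Duke Math. J.} 101 (2000).
\bibitem{We} H. Wente. A note on the stability theorem of J. L. Barbosa and M. do Carmo for closed surfaces of constant mean curvature. \emph{Pacific J. Math.} 147 (1991).
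\bibitem{Zh} X. Zhang. Modified support measures and Alexandrov--Fenchel type inequalities for nonsmooth h-convex bodies in hyperbolic space. arXiv:2610.18761.
\end{thebibliography}

\end{document}
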